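\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{informal}{Informal Theorem}

\newcommand{\poly}{\operatorname{poly}}
\newcommand{\mdmdp}{\textsf{MDMDP}}
\newcommand{\odp}{\textsf{ODP}}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\rev}{\mathrm{Rev}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\V}{\mathcal{V}}

\title{A Short Proof that Revenue Maximization for a\\ Matroid Buyer is Inapproximable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A seller offers $m$ items to one buyer, whose valuation is drawn from a known list of $k$ types. Collina and Weinberg proved that, for matroid-based valuations, no efficient algorithm obtains a $1/m^{1-\varepsilon}$ fraction of the optimal revenue. We give a short, direct proof. Every type is a multiple of the rank function of a uniform matroid in which some bases have been made dependent, and the revenue analysis consists of one explicit menu and one sum of incentive constraints. The proof gives more than the original statement: it rules out every polynomial factor in $m$, with an optimal dependence on $k$ in the exponent.

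The same sum also gives a self-contained proof of their black-box reduction from maximizing the difference of two valuations to maximizing revenue, with the same hypotheses and guarantees.
\end{abstract}

\section{Introduction}\label{sec:intro}
Revenue-optimal mechanisms for several items can be complicated even with one buyer~\cite{BCKW,HN}, so it is natural to ask when they can at least be computed. We consider the model in which the buyer's $k$ possible valuations are listed along with their probabilities. For additive or unit-demand valuations, a linear program finds the optimum~\cite{BCKW,DFK}. For arbitrary monotone valuations, a $1/k$-approximation is immediate: price the grand bundle for the type that contributes most to the expected welfare.

Collina and Weinberg~\cite{CW} showed that matroid-based valuations already admit essentially nothing better. Their main hardness theorem excludes a $1/m^{1-\varepsilon}$-approximation with $m^{1-2\varepsilon/9}$ types. We prove the following strengthening.

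\begin{informal}[See Theorem~\ref{thm:hard}]
For all constants $0\le b<c$, it is hard to obtain a $1/m^b$ fraction of the optimal revenue with $m$ items and $m^c$ types, even if each type is a multiple of a matroid rank function. This holds unconditionally for value and demand queries, and for explicit input unless $\mathrm{NP}\subseteq\mathrm{RP}$.
\end{informal}

Here is the idea. Type $j$ has probability about $2^{-j}$ and values a set $S$ at about $2^j\min\{|S|,r\}$. If these values were exact, the seller could earn only $r$. We reserve for each type some sets of size $r$, one per satisfying assignment of a formula, and let all higher types regard these sets as having rank $r-1$. A seller who knows a satisfying assignment can sell each type a set that higher types do not want, and earns more than $k/2$. A seller who never allocates such sets still earns at most $r$. Since $r$ need only grow logarithmically with $k$, the gap is nearly $k$.

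In~\cite{CW}, hardness is derived from a general reduction between two problems: optimizing a difference of valuations (\odp) and optimizing revenue (\mdmdp). Our hardness proof bypasses that reduction. The reduction is of independent interest, however, so we reprove it as well.

\begin{informal}[See Theorem~\ref{thm:reduction}]
For every valuation class that meets the hypotheses of~\cite{CW}, one call to an approximation algorithm for \mdmdp\ solves \odp, with the loss in approximation stated there.
\end{informal}

\subsection{Context and Related Work}
Dobzinski, Fu, and Kleinberg~\cite{DFK} proved that exact revenue maximization is NP-hard for OXS valuations. Cai, Daskalakis, and Weinberg~\cite{CDW} ruled out every polynomial approximation factor for submodular valuations. They did so by a reduction from an auxiliary problem, \textsf{SADP}, that applies to ``compatible'' and ``balanced'' instances.

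The closest work is~\cite{CW}, whose proof is the only one we know for matroid-based valuations. It hides a single set in a uniform matroid, using Unique-SAT for explicit input. It then forms $k-1$ weighted copies of the items and truncates their union, shows that the result can be queried and decoded, verifies compatibility and balance, and invokes the reduction of~\cite{CDW}. Our proof of Theorem~\ref{thm:hard} needs none of the steps after the first, and it starts from ordinary SAT. The saving comes from hiding the sets of all $k$ types among the \emph{same} items. This also removes the constraint $k\le m$.

The ingredients are not new. Rapidly growing values with correspondingly small probabilities, which turn a sum of gaps into revenue, come from Briest et al.~\cite{BCKW} and Hart and Nisan~\cite[Proposition~7.1]{HN}. Lemma~\ref{lem:sum} is the standard bound from adjacent incentive constraints, which also underlies the reduction of~\cite{CDW}. As we recall it, the submodular instances of~\cite{CDW} likewise lower a symmetric function on more and more hidden sets. Our matroids are known as \emph{sparse paving} matroids. Hiding a set in a matroid is a classical route to oracle lower bounds~\cite{JK}, and hard problems are encoded in paving matroids in~\cite{DRVY,DKS,VNER}. Our contribution is to combine these tools so that the optimal revenue can be bounded by inspection. For Theorem~\ref{thm:reduction}, we keep the valuations and the decoding step of~\cite{CW}, and replace the analysis.

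\subsection{Summary and Roadmap}
Section~\ref{sec:prelim} defines the problems and proves the revenue bound. Section~\ref{sec:hard} proves the hardness theorem. Section~\ref{sec:reduction}, which is independent of Section~\ref{sec:hard}, proves the reduction. Three routine verifications are in the appendix. No proof relies on a result of~\cite{CW} or~\cite{CDW}.

\section{Preliminaries}\label{sec:prelim}
\subsection{Valuation Functions and Input}
We adopt the conventions of~\cite{CW}. A valuation is a monotone, integer-valued set function that is zero on $\emptyset$ and positive on all other sets. For a random set $S$, we write $v(S)$ for its expected value. A valuation is \emph{matroid-based} if $v(S)$ is the largest weight of an independent subset of $S$, for some matroid and item weights. Equal weights give a multiple of the matroid's rank function.

A valuation can be accessed in three ways. A \emph{value query} returns $v(S)$. A \emph{demand query} takes item prices and returns a set that maximizes value minus price, breaking ties by a fixed order on sets. \emph{Explicit input} is a polynomial-size circuit, or a polynomial-time machine, that evaluates $v$.

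\subsection{Formal Problem Statements}
Let $\V$ be a class of valuations.

\medskip\noindent\mdmdp($\V$).\\
\textsc{Input}: types $t_1,\dots,t_k\in\V$ and their probabilities.\\
\textsc{Output}: a \emph{mechanism}, that is, a possibly random set $S_j$ and a price $p_j$ for each type $j$, with
\[
t_j(S_j)-p_j\ \ge\ t_j(S_i)-p_i\qquad\text{for all } 1\le j\le k,\ 0\le i\le k .
\]
Here $(S_0,p_0)=(\emptyset,0)$, so the case $i=0$ is individual rationality.\\
\textsc{Objective}: maximize $\rev=\sum_j\Pr[\text{type } j]\,p_j$. We denote the optimum by $\opt$.

\medskip\noindent\odp($\V$).\\
\textsc{Input}: $v,w\in\V$ on the item set $[m]$.\\
\textsc{Output}: a possibly random set $S$.\\
\textsc{Objective}: maximize $v(S)-w(S)$.

\medskip
An $\alpha$-approximation attains at least $\alpha$ times the optimum. Random sets must be output in a form that can be sampled, and the cost of drawing a sample is charged to the algorithm. An algorithm that succeeds with probability $q$ may output anything when it fails.

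\subsection{A Bound on Revenue}
Take valuations $u_1,\dots,u_k$ and integers $1=Q_1<\dots<Q_k$. Let $D(u,Q)$ be the instance with
\[
t_j=Q_ju_j\qquad\text{and}\qquad\Pr[\text{type}\ge j]=1/Q_j .
\]
For any prices $p_1,\dots,p_k$, with $p_0=0$, we have
\begin{equation}\label{eq:rev}
\sum_{j=1}^k\Pr[\text{type } j]\,p_j=\sum_{j=1}^k\frac{p_j-p_{j-1}}{Q_j}.
\end{equation}

\begin{lemma}\label{lem:sum}
Every mechanism for $D(u,Q)$ satisfies
\[
\rev\ \le\ u_k(S_k)+\sum_{j<k}\bigl(u_j(S_j)-u_{j+1}(S_j)\bigr).
\]
\end{lemma}
\begin{proof}
Type $j$ weakly prefers option $j$ to option $j-1$, so $(p_j-p_{j-1})/Q_j\le u_j(S_j)-u_j(S_{j-1})$. Sum over $j$ and use~\eqref{eq:rev}.
\end{proof}

\section{Why is \mdmdp\ Hard?}\label{sec:hard}
By Lemma~\ref{lem:sum}, large revenue requires allocating sets on which consecutive functions $u_j$ and $u_{j+1}$ differ. We will make every such set spell out a solution to a search problem.

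\subsection{Our Instance}
Fix $n\ge1$ and $k\ge2$, put $r=2(n+\lceil\log_2k\rceil)$, and take any number $m\ge2r$ of items. Label $2r$ of the items by the pairs in $[r]\times\{0,1\}$.

Encode $(i,x)\in[k]\times\{0,1\}^n$ as a string of $r/2$ bits, and write this string twice to get $z\in\{0,1\}^r$. Define the \emph{codeword}
\[
C(i,x)=\{(\ell,z_\ell):\ell\in[r]\}.
\]
Each codeword has $r$ items. Since each bit is written twice, distinct codewords share at most $r-2$ items. Codewords are easy to recognize and decode.

Given a predicate $\varphi:\{0,1\}^n\to\{0,1\}$, define for $j\in[k]$
\[
u_j(S)=\begin{cases}
r-1&\text{if $S=C(i,x)$ with $i<j$ and $\varphi(x)=1$,}\\
\min\{|S|,r\}&\text{otherwise.}
\end{cases}
\]
Our instance is $D_\varphi=D(u,Q)$ with $Q_j=2^{j-1}$. The following standard fact is checked in Appendix~\ref{app:hard}.

\begin{lemma}\label{lem:matroid}
Each $u_j$ is the rank function of a matroid.
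\end{lemma}

\subsection{Revenue Reveals a Solution}
\begin{lemma}\label{lem:gap}
Suppose that $\varphi$ is satisfiable and $\alpha k\ge2(r+1)$. Given an $\alpha$-approximate mechanism for $D_\varphi$, choose $j\in[k]$ uniformly and sample $S_j$. With probability at least $1/k$, the sample is a codeword $C(j,x)$ with $\varphi(x)=1$.
\end{lemma}
\begin{proof}
Fix $y$ with $\varphi(y)=1$, and offer type $j$ the set $C(j,y)$ at price $2^{j-1}$. Its utility is $2^{j-1}(r-1)\ge0$. The set of a lower type is worth only $2^{j-1}(r-1)$ to it, even before payment. The set of a higher type is worth the same as its own and costs more. So these offers form a mechanism, and~\eqref{eq:rev} gives $\opt\ge1+(k-1)/2>k/2$.

For $j<k$, the difference $u_j-u_{j+1}$ is the indicator of the codewords $C(j,x)$ with $\varphi(x)=1$. Also $u_k\le r$. Applying Lemma~\ref{lem:sum} to the given mechanism yields
\[
r+1\ \le\ \alpha k/2\ \le\ \rev\ \le\ r+\sum_{j<k}\Pr\bigl[S_j=C(j,x)\text{ for some $x$ with }\varphi(x)=1\bigr].
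\]
The probabilities therefore sum to at least one.
\end{proof}

\subsection{Putting Everything Together}
\begin{theorem}\label{thm:hard}
Fix constants $0\le b<c$. Consider instances of \mdmdp\ with $m$ items and $k=\lfloor m^c\rfloor$ types, each a multiple of a matroid rank function. Suppose that an algorithm $\A$ outputs a $1/m^b$-approximation on every such instance with probability at least $q=1/\poly(m)$.
\begin{itemize}
\item If $\A$ uses value queries, demand queries, or both, then it makes $2^{m^{\Omega(1)}}$ queries.
\item If $\A$ takes explicit input and runs in polynomial time, then $\mathrm{NP}\subseteq\mathrm{RP}$.
\end{itemize}
\end{theorem}
\begin{proof}
Choose a rational $\delta$ with $0<\delta<\min\{1,c-b\}$, and put $n=\lfloor m^\delta\rfloor$. Then $r=O(m^\delta)$, so for large $m$ we have both $m\ge2r$ and $m^{-b}k\ge2(r+1)$. Let $\A'$ run $\A$ on $D_\varphi$ and draw one set as in Lemma~\ref{lem:gap}. If that set is a codeword $C(i,x)$, then $\A'$ outputs $x$. Whenever $\varphi$ is satisfiable, $\A'$ finds a satisfying assignment with probability at least $q/k$.

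\emph{Explicit input.} Let $\varphi$ be a 3-CNF formula, padded to $n$ variables for a polynomially large $m$. We can write circuits for the types of $D_\varphi$ in polynomial time, and all values and probabilities have $O(k+\log r)$ bits.\footnote{If $c$ is not computable, try every $k\le m^{\lceil c\rceil}$, cutting off each run at the polynomial time bound.} Run $\A'$ independently $\lceil k/q\rceil$ times, and accept if some output satisfies $\varphi$. This never accepts an unsatisfiable formula, and it accepts a satisfiable one with probability at least $1-1/e$.

\emph{Oracle input.} Suppose that $\A'$ makes at most $s$ queries. Fix its random choices and run it with $\varphi\equiv0$. Mark $x$ if some $C(i,x)$ is the argument of a value query, the answer to a demand query, or the final sample. At most $s+1$ strings are marked.

Now let $\varphi$ be satisfied by a single unmarked $x$. This only lowers values of the sets $C(i,x)$. No value query asked about these sets and no demand query returned them, so every answer is unchanged. The run is therefore the same, and it does not output $x$. Averaging over a uniform $x$ and the random choices gives $q/k\le(s+1)/2^n$. Hence $s\ge q2^n/k-1=2^{m^{\Omega(1)}}$.
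\end{proof}

Taking $b=1-\varepsilon$ and $c=1-2\varepsilon/9$ gives the main hardness theorem of~\cite[Theorem~13]{CW}, in all three input models. (We may assume $\varepsilon\le1$, as no ratio above one is attainable.) The condition $b<c$ cannot be relaxed, because a $1/k$-approximation is always available.

\section{From \odp\ to \mdmdp}\label{sec:reduction}
We now turn to a general class $\V$. Such a class need not let us hide many sets among the same items, so here we use the copies introduced in~\cite{CW}.

\subsection{The Reduction}
The \emph{disjoint union} of valuations on disjoint item sets is their sum. The \emph{item truncation} of $f$ at $y$ is the valuation $S\mapsto\max\{f(T):T\subseteq S,\ |T|\le y\}$.

Let $(v,w)$ be an instance of \odp\ on $[m]$, and let $k\ge2$. Let $E$ consist of $k-1$ copies of $[m]$. For $S\subseteq E$, let $S^i\subseteq[m]$ be its part in copy $i$. With $a_i=k+i$ for $1\le i<k$, define for $j\in[k]$
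\[
f_j(S)=\sum_{i<j}a_i\,w(S^i)+\sum_{i\ge j}a_i\,v(S^i),
\]
and let $u_j$ be the item truncation of $f_j$ at $m$. By monotonicity, $u_j=f_j$ on sets of at most $m$ items.

The list $u_1,\dots,u_k$ is called $IT(v,w)$ in~\cite{CW}. The pair $(v,w)$ is \emph{query-sufficient} for this list if each $u_j$ can be efficiently evaluated from value queries to $v$ and $w$, and given explicitly whenever $v$ and $w$ are.

Put
\[
H=\max\{v([m]),w([m])\},\qquad \Delta=\max_S\{v(S)-w(S)\},\qquad a=\sum_{i<k}a_i,\qquad L=u_k(E).
\]
If $H=1$, then $v=w$ and we output $\emptyset$. Otherwise, we pass to \mdmdp\ the instance $D(u,Q)$ with
\[
Q_1=1,\qquad Q_j=H(2kH)^{j-2}\quad(j\ge2).
\]

\subsection{Revenue and Decoding}
The first lemma below says that Lemma~\ref{lem:sum} is tight for this instance. The second converts each term of that bound into a solution for \odp. Both are proved in Appendix~\ref{app:reduction}.

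\begin{lemma}\label{lem:menu}
If $\Delta\ge1$, then $\opt\ge L+a\Delta$.
\end{lemma}

\begin{lemma}\label{lem:decode}
Given $j<k$ and $S\subseteq E$, we can use $O(km)$ value queries to $u_j$, $v$ and $w$ to find $B\subseteq[m]$ with
\[
a_j\bigl(v(B)-w(B)\bigr)\ \ge\ \max\{0,\ u_j(S)-u_{j+1}(S)\}.
\]
\end{lemma}

\subsection{Putting Everything Together}
The following is the reduction of~\cite[Theorem~11]{CW}.

\begin{theorem}\label{thm:reduction}
Let $\V$ be closed under non-negative scaling, disjoint union and item truncation, and suppose that all $v,w\in\V$ are query-sufficient for $IT(v,w)$. Let $\A$ be an $\alpha$-approximation algorithm for \mdmdp$(\V)$ with value oracles or explicit input. For every $k\ge2$, there is an algorithm for \odp$(\V)$ that makes one call to $\A$, uses $\poly(km)$ further operations and value queries, and has these properties.
\begin{itemize}
\item (Quality) Its approximation ratio on $(v,w)$ is at least $\alpha-\dfrac{(1-\alpha)\,2m\,w([m])}{k-1}$.
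\item (Complexity) The instance given to $\A$ has $(k-1)m$ items. Its values, and the numerators and denominators of its probabilities, are integers at most $(2kH)^k$.
\end{itemize}
\end{theorem}
\begin{proof}
The closure properties place each $Q_ju_j$ in $\V$, and query-sufficiency lets us present it to $\A$. Run $\A$ on $D(u,Q)$. For each $j<k$, sample $S_j$ and decode it by Lemma~\ref{lem:decode}. Output the best of the resulting sets, and let $G\ge0$ be its expected objective value.

If $\Delta=0$, the output is optimal. Otherwise $\Delta\ge1$, and Lemmas~\ref{lem:menu}, \ref{lem:sum} and~\ref{lem:decode}, in that order, give
\[
\alpha(L+a\Delta)\ \le\ \rev\ \le\ L+\sum_{j<k}\bigl(u_j(S_j)-u_{j+1}(S_j)\bigr)\ \le\ L+aG .
\]
Thus $G\ge\alpha\Delta-(1-\alpha)L/a$. A set of at most $m$ items meets at most $m$ copies, so $L\le2km\,w([m])$. Since $a\ge k(k-1)$ and $\Delta\ge1$, the quality bound follows.

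Finally, every value is at most $Q_k\cdot(k-1)\cdot2kH\le(2kH)^k$, and every probability is an integer multiple of $1/Q_k$.
\end{proof}

\appendix
\section{Omitted Proofs from Section~\ref{sec:hard}}\label{app:hard}
\begin{proof}[Proof of Lemma~\ref{lem:matroid}]
Let $\mathcal F$ be the family of codewords on which $u_j$ is lowered to $r-1$. Call a set independent if it has at most $r$ items and is not in $\mathcal F$. Subsets of independent sets are independent.

For the exchange axiom, take independent sets $I,J$ with $|I|<|J|$. If $|I|<r-1$, any item of $J\setminus I$ extends $I$. Otherwise $|I|=r-1$ and $|J|=r$. If $J\setminus I$ is a single item, adding it to $I$ gives $J$. If not, we have two extensions of $I$ by items of $J$. They share $r-1$ items, so at most one of them is in $\mathcal F$.

In this matroid, independent sets have rank equal to their size, and members of $\mathcal F$ have rank $r-1$. A set of more than $r$ items contains two $r$-sets that share $r-1$ items, so it has rank $r$. The rank function is therefore $u_j$.
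\end{proof}

\section{Omitted Proofs from Section~\ref{sec:reduction}}\label{app:reduction}
\begin{proof}[Proof of Lemma~\ref{lem:menu}]
Let $Y\subseteq[m]$ attain $\Delta$. It is nonempty, so $w(Y)\ge1$. For $1\le j<k$, let $X_j$ be the copy of $Y$ in copy $j$. Put $X_0=\emptyset$, $X_k=E$ and $a_0=0$. Then
\[
u_j(X_i)=a_i\,w(Y)\quad(i<j),\qquad u_j(X_j)=a_j\,v(Y)\quad(j<k).
\]
Define prices by $p_0=0$ and $p_j=p_{j-1}+Q_j\bigl(u_j(X_j)-u_j(X_{j-1})\bigr)$. They are non-decreasing: for $j<k$ use the displayed values, and for $j=k$ use monotonicity.

We show by induction that type $j$ weakly prefers option $(X_j,p_j)$ to every earlier option. It is indifferent between options $j$ and $j-1$, which settles $j=1$. For $j\ge2$, moving from option $j-1$ to option $i<j-1$ loses value at least $Q_j(a_{j-1}-a_i)$. The move saves at most $p_{j-1}$. Since type $j-1$ weakly prefers its own option to option $0$, we have $p_{j-1}\le Q_{j-1}a_{j-1}H$. The loss is at least this large: for $j=2$ it is at least $Q_2a_1=Ha_1$, and for $j\ge3$ it is at least $Q_j=2kHQ_{j-1}$.

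Now let each type choose its favorite option, breaking ties toward the larger index. This is a mechanism in which type $j$ pays at least $p_j$. By~\eqref{eq:rev},
\[
\opt\ \ge\ \sum_{j=1}^k\bigl(u_j(X_j)-u_j(X_{j-1})\bigr)\ =\ L+\sum_{j<k}a_j\bigl(v(Y)-w(Y)\bigr)\ =\ L+a\Delta.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:decode}]
Scan $S$ once, deleting an item whenever the deletion leaves $u_j$ unchanged. Let $T$ be what remains. By the definition of truncation, some $T'\subseteq T$ with $|T'|\le m$ has $u_j(T')=u_j(T)=u_j(S)$. By monotonicity, any item of $T\setminus T'$ would have been deleted. So $|T|\le m$, and
\[
u_j(S)-u_{j+1}(S)\ \le\ u_j(T)-u_{j+1}(T)\ =\ f_j(T)-f_{j+1}(T)\ =\ a_j\bigl(v(T^j)-w(T^j)\bigr).
\]
Return whichever of $T^j$ and $\emptyset$ has the larger value of $v-w$.
\end{proof}

\end{document}
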